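# The structure theorem for derived complete complexes beyond weak proregularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yekutieli described the derived complete complexes at a weakly proregular ideal of a commutative ring. We extend his theorem to two-sided ideals of associative rings, with no finite generation assumption. Under a countability hypothesis, satisfied for instance by all countable rings and all right noetherian rings, we determine exactly when the theorem holds. For countably generated ideals in commutative rings the answer reduces to two elementary conditions. We also answer a question of Positselski on unbounded derived categories of comodules and contramodules, by a Koszul counterexample.

## 1. Introduction

Let $A$ be an associative ring with unit and $\mathfrak a$ any two-sided ideal. Put $A_n=A/\mathfrak a^n$ for $n\ge1$, and $R=\varprojlim A_n$. Modules are left modules unless stated otherwise, and complexes may be unbounded.

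Put $\Lambda M=\varprojlim M/\mathfrak a^nM$, applied termwise to complexes. A module $M$ is *complete* if $M\to\Lambda M$ is bijective. For $M\in D(A)$ with semi-free resolution $P$, put $L\Lambda M=\Lambda P$. Call $M$ *derived complete* if the canonical morphism $\tau_M:M\to L\Lambda M$ is invertible. These objects form a thick subcategory $D_{\rm com}\subseteq D(A)$.

A complex $\Lambda P$ with $P$ semi-free is called *adically semi-free*. Let $K_{\rm sfr}\subseteq K(A)$ consist of the complexes homotopy equivalent to adically semi-free ones.

We say that $(A,\mathfrak a)$ satisfies the **structure theorem (S)** if both of the following hold.

* **(S1)** For $M\in D(A)$ the following are equivalent: $M$ is derived complete; $M$ is isomorphic to an adically semi-free complex; $M$ is isomorphic to a complex of complete modules. The adically semi-free complex can be chosen to vanish in degrees above $\sup H(M)$.
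* **(S2)** $K_{\rm sfr}$ is a triangulated subcategory, and localization restricts to an equivalence $K_{\rm sfr}\to D_{\rm com}$.

### Previous results

Yekutieli [Ye1, Theorems 0.3 and 0.5] proved (S) when $A$ is commutative and $\mathfrak a$ is weakly proregular, hence finitely generated. This extended the bounded above noetherian case [PSY]. Related results under the same hypothesis are in [Po1, PW]. Among *finitely generated* ideals of *commutative* rings the hypothesis is necessary, by Positselski [Po2, Proposition 5.3]; see also [Ye2, Remark 1.12].

For noncommutative rings, Vyas and Yekutieli [VY] proved a Matlis–Greenlees–May equivalence. It assumes finite cohomological dimension, and it concerns an abstractly defined completion functor rather than $L\Lambda$.

For a conilpotent coalgebra $\mathcal C$, Positselski [Po3, Theorem 1.2] determined when the bounded above derived category of contramodules embeds in that of $\mathcal C^*$-modules. He also proved the bounded below analogue for comodules. He left the unbounded case open, even for duals of Koszul algebras [Po3, Introduction].

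### New results

A tower is *pro-zero* if for each $m$ some transition map into its $m$-th term is zero. Consider three conditions.

* **(T)** For each $i>0$, the tower $\{\operatorname{Tor}_i^A(A_n,A_1)\}_n$ is pro-zero.
* **(C)** The map $A_1\to A_1\otimes^L_AR$ is an isomorphism. This is automatic if $A$ is complete.
* **(P)** For each $m$ there is $n\ge m$ such that $A_n\to A_m$ factors in $D(R^{\rm op})$ through a perfect complex.

Write **(P₀)** for condition (P) with $D(A^{\rm op})$ in place of $D(R^{\rm op})$. Condition (T) is a form of the pro Tor-unitality used in K-theory [Mo].

**Theorem A.** *Let $\mathfrak a$ be a two-sided ideal in a ring $A$.*

1. *Conditions (C), (T) and (P) together imply (S). So do (T) and (P₀).*
2. *(S) implies (C) and (T).*
3. *Suppose that every $A_m$ has a resolution by countably generated free right $A$-modules, or that $A$ is commutative and $\mathfrak a$ is countably generated. Then (S) holds if and only if (C), (T) and (P) hold.*

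The first hypothesis in (3) holds for every $\mathfrak a$ if all right ideals of $A$ are countably generated. This covers countable rings, algebras of countable dimension over a field, and right noetherian rings.

For commutative rings, consider the condition

* **(F)** There are a finitely generated ideal $\mathfrak b\subseteq\mathfrak a$ and an integer $c\geq1$ with $\mathfrak a^c\subseteq\mathfrak b+\mathfrak a^{c+1}$.

**Theorem B.** *Let $A$ be commutative.*

1. *If (T) holds, then (F) is equivalent to the conjunction of (C) and (P). In particular, (F) and (T) imply (S).*
2. *If $\mathfrak a$ is countably generated, then (S) holds if and only if (F) and (T) hold.*

Weakly proregular ideals satisfy (F) and (T), so Yekutieli's theorem is a special case. Section 7 gives further cases: every ideal of a valuation ring, the maximal ideal of $A_{\rm inf}$, and many graded algebras and group algebras. The proof in [Ye1] uses that $L\Lambda$ has finite cohomological dimension, which can fail under our hypotheses. Example 7.5 shows that the countability assumptions in the converses cannot be removed.

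Condition (P) is a real obstruction, and its failure leads to a negative answer to Positselski's question.

**Theorem C.** *Let $k$ be a field and*
$$A=k\langle u,v,w\rangle/(uv-vu,\ uw,\ v^2,\ vw,\ wv,\ w^2),\qquad \mathfrak a=(u,v,w).$$
*This is a right noetherian Koszul algebra. It satisfies (C) and (T), but not (S). Let $\mathcal C$ be its graded dual coalgebra, so that $\mathcal C^*=R$. Then neither of the functors*
$$D(\mathcal C\text{-Contra})\to D(\mathcal C^*\text{-Mod}),\qquad D(\text{Comod-}\mathcal C)\to D(\text{Mod-}\mathcal C^*)$$
*is full.*

The opposite coalgebra gives the same conclusion for left comodules.

## 2. Preliminaries

Unadorned tensor products are over $A$, and $H_i=H^{-i}$. A map of towers of modules is a *pro-isomorphism* if its kernel and cokernel are pro-zero. Pro-isomorphisms satisfy the five lemma and induce isomorphisms on $\varprojlim$ and $\varprojlim^1$.

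For semi-free $P$ there is an exact sequence
$$0\to\Lambda P\to\prod_nP/\mathfrak a^nP\xrightarrow{\,1-s\,}\prod_nP/\mathfrak a^nP\to0, \tag{1}$$
where $s$ is given by the transition maps. It gives the natural exact sequence
$$0\to\varprojlim\nolimits^1H^{i-1}(A_n\otimes^LM)\to H^i(L\Lambda M)\to\varprojlim H^i(A_n\otimes^LM)\to0. \tag{2}$$

**Lemma 2.1.** *Let $\{Y_n\}$ be a tower in the derived category of a ring, with cohomology in a fixed finite interval. If every $\{H^i(Y_n)\}$ is pro-zero, then $\{Y_n\}$ is pro-zero.*

*Proof.* If $Y$ has cohomology in degrees $\le i$ and $f:Y\to Y'$ has $H^i(f)=0$, then $f$ factors through the truncation $\tau^{\le i-1}Y'$. Apply this once for each degree in the interval. ∎

The next lemma is a variant of an argument of Emmanouil [Em].

**Lemma 2.2.** *Let $G^{(j)}$, $j\ge1$, be towers of abelian groups, and put $G=\bigoplus_jG^{(j)}$. Suppose $\varprojlim G=\varprojlim^1G=0$. Then for each $m$, the map $G^{(j)}_j\to G^{(j)}_m$ is zero for all but finitely many $j\geq m$.*

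*Proof.* The map $1-s$ is bijective on $\prod_nG_n$, and hence injective on each $\prod_nG_n^{(j)}$. Choose arbitrary elements $g_j\in G_j^{(j)}\subseteq G_j$, and solve $(1-s)x=(g_n)_n$.

By injectivity, the $j$-th component of $x_n$ is the image of $g_j$ when $n\le j$, and is zero when $n>j$. Since $x_m$ lies in a direct sum, almost all $g_j$ map to zero in $G_m^{(j)}$. The $g_j$ were arbitrary, so the assertion follows. ∎

**Lemma 2.3.** *For $Q\in D(A)$ the following are equivalent:*

1. *$A_1\otimes^LQ=0$;*
2. *$N\otimes^LQ=0$ for every right module $N$ killed by a power of $\mathfrak a$;*
3. *$L\Lambda Q=0$.*

*Proof.* If $N\mathfrak a=0$, then $N\otimes^LQ=N\otimes^L_{A_1}(A_1\otimes^LQ)$. Filtering a general $N$ by the $N\mathfrak a^j$ shows that the first condition implies the second. The second implies the third by sequence (2).

Suppose $L\Lambda Q=0$, and take $Q$ semi-free. The map $Q\to Q/\mathfrak aQ$ factors through the acyclic complex $\Lambda Q$, so it is null-homotopic. The homotopy kills $\mathfrak aQ$, and therefore induces a contraction of $Q/\mathfrak aQ$. ∎

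## 3. Reduction to idempotence

The equivalence of (a) and (b) below is an analogue of Bousfield and Kan's characterization of good spaces [BK, I.5].

**Proposition 3.1.** *Each of the following is equivalent to (S):*

* *(a) $A_1\otimes^L\tau_M$ is invertible for every $M\in D(A)$;*
* *(b) every adically semi-free complex is derived complete.*

*Proof.* Let $P$ be semi-free. Choose a surjective semi-free resolution $\rho:P'\to\Lambda P$, and lift $\tau_P$ to $f:P\to P'$. The composites $P'\to\Lambda P\to P/\mathfrak a^nP$ kill $\mathfrak a^nP'$. They induce $\mu:\Lambda P'\to\Lambda P$ with
$$\mu\tau_{P'}=\rho,\qquad \mu\,\Lambda(f)=\mathrm{id}.$$
Thus $\tau_{P'}$ is a quasi-isomorphism if and only if $\Lambda(f)$ is one. The former says that $\Lambda P$ is derived complete. The latter says that $L\Lambda(\operatorname{cone}\tau_P)=0$. By Lemma 2.3, (a) and (b) are equivalent.

Clearly (S) implies (b). Now assume (a) and (b).

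*Proof of (S1).* For a free module $F$, condition (a) and Lemma 2.3 give
$$F/\mathfrak a^nF\cong\Lambda F/\mathfrak a^n\Lambda F. \tag{3}$$
So $\Lambda F$ is complete, and adically semi-free complexes are complexes of complete modules.

Let $N$ be a complex of complete modules. A semi-free resolution $P\to N$ factors as $P\to\Lambda P\to\Lambda N=N$. Hence $N$ is a direct summand of $\Lambda P$ in $D(A)$, and it is derived complete by (b).

Finally, a derived complete $M$ is isomorphic to $\Lambda P$ for any semi-free resolution $P$ of $M$. We may choose $P$ to vanish above $\sup H(M)$.

*Proof of (S2).* Let $P$ be semi-free and $N$ a complex of complete modules. By (3), restriction identifies the Hom complexes $\operatorname{Hom}_A(\Lambda P,N)$ and $\operatorname{Hom}_A(P,N)$.

Put $Q=\operatorname{cone}\tau_P$, so $L\Lambda Q=0$. Any $g:Q\to N[i]$ in $D(A)$ satisfies $\tau_{N[i]}g=L\Lambda(g)\tau_Q=0$. Since $\tau_{N[i]}$ is invertible, $g=0$. Consequently
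$$\operatorname{Hom}_K(\Lambda P,N)=\operatorname{Hom}_K(P,N)=\operatorname{Hom}_D(P,N)=\operatorname{Hom}_D(\Lambda P,N). \tag{4}$$
Together with (S1), this shows that $K_{\rm sfr}\to D_{\rm com}$ is an equivalence.

It remains to check closure under cones. Let $N$ be the cone of a map between adically semi-free complexes. By (S1) and (4) there is a quasi-isomorphism $\Lambda P\to N$ with $P$ semi-free. Its cone $Z$ is an acyclic complex of complete modules, built by finitely many cones from adically semi-free complexes. By (4), $\operatorname{Hom}_K(Z,Z)=0$. So $Z$ is contractible and $N\in K_{\rm sfr}$. ∎

Put $I_n=\ker(R\to A_n)$ and $I=I_1$.

**Proposition 3.2.** *If (C) holds, then $I_n=\mathfrak a^nR=I^n$, and $A_n\otimes^L_AX\cong A_n\otimes^L_RX$ naturally in $n$ and $X\in D(R)$. Moreover, $(A,\mathfrak a)$ satisfies (S) if and only if (C) holds and $(R,I)$ satisfies (S).*

*Proof.* Assume (C). Lemma 2.3, applied to the cone of $A\to R$, shows that $A_n\to A_n\otimes^L_AR$ is invertible. So is its $R$-linear left inverse $A_n\otimes^L_AR\to A_n$. This gives the tensor formula and $I_n=\mathfrak a^nR$. By induction, $I^n=\mathfrak aR\,I^{n-1}=\mathfrak aI^{n-1}=\mathfrak a^nR$.

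By the tensor formula and (2), the $\mathfrak a$-adic and $I$-adic derived completions of any $X\in D(R)$ agree, compatibly with $\tau_X$. So condition (a) of Proposition 3.1 for $A$ implies it for $R$.

Conversely, let $P$ be semi-free over $A$. Then $R\otimes P$ has the same quotients and the same completion as $P$. By the tensor formula, (a) for $R\otimes P$ gives (a) for $P$.

Finally, (C) is the case $M=A$ of (a). ∎

## 4. Sufficiency

**Lemma 4.1.** *Assume (T), and let $X$ be a complex of $A_r$-modules for some $r$. Suppose that $X$ is bounded above or that (P₀) holds. Then $H^i(X)\to\{H^i(A_n\otimes^LX)\}_n$ is a pro-isomorphism for every $i$.*

*Proof.* Using the filtration $\mathfrak a^jX$ and the five lemma, we may assume $r=1$. In $D(A_1^{\rm op})$ put $V_n=A_n\otimes^LA_1$ and $W_n=\tau^{\le-1}V_n$. The unit $A_1\to V_n$ gives a decomposition of towers $V_n\cong A_1\oplus W_n$. Hence
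$$A_n\otimes^LX\cong X\oplus(W_n\otimes^L_{A_1}X).$$
By (T) and Lemma 2.1, the tower $\{\tau^{\ge-d}W_n\}_n$ is pro-zero for every $d$.

If $X$ is bounded above, then $H^i(W_n\otimes^L_{A_1}X)=H^i(\tau^{\ge-d}W_n\otimes^L_{A_1}X)$ for some $d$ independent of $n$. This settles the first case.

Now assume (P₀), and fix $m$. For some $n$, the map $W_n\to W_m$ factors through $K\otimes^LA_1$ with $K$ perfect. This complex is bounded, so the map factors through $\tau^{\ge-d}W_n$ for some $d$. Therefore $W_l\to W_m$ is zero for large $l$. Thus $\{W_n\}$ itself is pro-zero. ∎

**Proof of Theorem A(1).** First assume (T) and (P₀). By Lemma 4.1 and (2), every complex of $A_r$-modules is derived complete.

We claim that $D_{\rm com}$ is closed under products. For a family $X_j\in D(A)$ and $N\in D(A^{\rm op})$, consider the natural map
$$H^i\Big(N\otimes^L\prod_jX_j\Big)\to\prod_jH^i(N\otimes^LX_j).$$
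Its kernel and cokernel are functors of $N$ that vanish on perfect complexes. By (P₀), the map is therefore a pro-isomorphism on the tower $N=A_n$. Products of abelian groups are exact and commute with $\varprojlim$ and $\varprojlim^1$. So (2) gives $L\Lambda\prod X_j\cong\prod L\Lambda X_j$, which proves the claim.

Sequence (1) now shows that $\Lambda P$ is derived complete for every semi-free $P$. Proposition 3.1 gives (S).

Next assume (C), (T) and (P). By Proposition 3.2, the pair $(R,I)$ satisfies (T) and (P₀), and hence (S). By Proposition 3.2 again, $(A,\mathfrak a)$ satisfies (S). ∎

## 5. Necessity

**Proof of Theorem A(2).** Assume (S). Condition (C) holds by Proposition 3.2.

The module $X=\bigoplus_{j\ge1}A_1$ is complete, hence derived complete. The composite
$$X\to H^0(L\Lambda X)\to\varprojlim A_n\otimes X=X$$
is the identity. So (2) shows that $\varprojlim$ and $\varprojlim^1$ vanish on the tower $\bigoplus_j\operatorname{Tor}_i^A(A_n,A_1)$ for every $i>0$. Lemma 2.2, applied with all summands equal, gives (T). ∎

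**Proposition 5.1.** *Suppose (S) holds and every $A_m$ has a resolution by countably generated free right $A$-modules. Then (P) holds.*

*Proof.* By Proposition 3.2, these resolutions remain resolutions after applying $-\otimes_AR$. We may therefore replace $(A,\mathfrak a)$ by $(R,I)$ and assume that $A$ is complete.

*Step 1: phantom maps.* Call a complex *finite* if it is bounded and its terms are finitely generated free modules. A morphism $f$ in $D(A^{\rm op})$ is *phantom* if $fg=0$ for every $g$ with finite source. By duality of finite complexes, this means that $H^0(f\otimes M)=0$ for every finite complex $M$ of left modules.

A bounded above complex $X$ of countably generated free modules is the union of a sequence of finite subcomplexes $X_i$, each spanned by basis elements. There is a triangle
$$\bigoplus X_i\to\bigoplus X_i\to X\to\bigoplus X_i[1].$$
A phantom map out of $X$ therefore factors through $\bigoplus X_i[1]$. It follows that any composite of two phantom maps starting at $X$ is zero. This argument is standard; compare [CS].

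Fix $m$, and let $E\to A_m$ be a resolution by countably generated free right modules. Choose $e\in E^0$ mapping to $1$. Write $E=\bigcup_{\alpha\ge0}E_\alpha$ as above, with $e\in E_0$.

*Step 2: a uniform bound.* We claim:

> $(*)$ For every $\alpha$ there is $\beta\ge\alpha$ such that, for every $p\ge0$, there is $q\ge p$ for which the inclusion $E_\alpha\mathfrak a^q\to E_\beta\mathfrak a^p$ is phantom.

The proof is a diagonal argument in the spirit of Chase [Ch]. Suppose $(*)$ fails for $\alpha$. Then for every $\beta\ge\alpha$ there is $p(\beta)$ such that none of the inclusions $E_\alpha\mathfrak a^q\to E_\beta\mathfrak a^{p(\beta)}$, $q\geq p(\beta)$, is phantom.

Choose a sequence $\beta_j\ge\alpha$ that takes each value $\geq\alpha$ infinitely often, and put $q_j=\max(j,p(\beta_j))$. There are finite complexes $M_j$ and $0$-cocycles
$$z_j\in E_\alpha\mathfrak a^{q_j}\otimes M_j$$
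such that $z_j$ is not a coboundary in $E_{\beta_j}\mathfrak a^{p(\beta_j)}\otimes M_j$.

Let $P=\bigoplus M_j$, a semi-free complex. Recall that $A$ is complete and that $E_\beta$ and the $M_j$ are finite. So the elements of $E_\beta\otimes\Lambda P$ of a given degree are the sequences $y_j\in E_\beta\otimes M_j$ of that degree which tend to zero. Here this means that for each $p$ we have $y_j\in E_\beta\mathfrak a^p\otimes M_j$ for almost all $j$. The subcomplex $E_\beta\otimes P$ consists of the finitely supported sequences. In particular, $z=(z_j)$ is a cocycle in $E_\alpha\otimes\Lambda P$.

By Proposition 3.1(a) and Lemma 2.3, the complex
$$E\otimes(\Lambda P/P)=\varinjlim_\beta E_\beta\otimes(\Lambda P/P)$$
is acyclic. So for some $\beta\geq\alpha$ there is a sequence $y_j\in E_\beta\otimes M_j$ tending to zero, with $dy_j=z_j$ for almost all $j$.

Take $j$ large with $\beta_j=\beta$. Then $dy_j=z_j$ and $y_j\in E_\beta\mathfrak a^{p(\beta)}\otimes M_j$. This contradicts the choice of $z_j$ and proves $(*)$.

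*Step 3: the factorization.* Apply $(*)$ to $0$ to obtain $\beta$. Apply it to $\beta$, and take $p=0$, to obtain $\gamma$ and $q$ such that $E_\beta\mathfrak a^q\to E_\gamma$ is phantom. By the choice of $\beta$, there is $n\ge\max(m,q)$ such that $E_0\mathfrak a^n\to E_\beta\mathfrak a^q$ is phantom. Thus
$$\mathfrak a^n\xrightarrow{\,x\mapsto ex\,}E_\beta\mathfrak a^q\to E_\gamma$$
is a composite of two phantom maps.

As the fibre of $A\to A_n$, the right module $\mathfrak a^n$ is isomorphic in $D(A^{\rm op})$ to a bounded above complex of countably generated free modules. By Step 1 the composite is zero. Hence $e:A\to E_\gamma$ factors through $A_n$. The resulting composite $A_n\to E_\gamma\to A_m$ is a module homomorphism sending $1$ to $1$, so it is the projection. ∎

This proves Theorem A(3) under its first hypothesis. Under the second, it follows from Theorem B.

## 6. Commutative rings: proof of Theorem B

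Call a tower of $A$-modules *essentially constant* if it is isomorphic, as a pro-module, to a constant tower. This class is preserved by additive functors. It is closed under kernels, cokernels and extensions of pro-modules, by the dual of the corresponding fact for ind-objects [KS, §8.6]. So in an exact sequence of five towers, if the outer four are essentially constant, then so is the middle one. An essentially constant tower $G$ has $\varprojlim^1G=0$, and $\varprojlim G\to G$ is a pro-isomorphism.

**(F) and (T) imply (C) and (P).** Iterating (F) gives $\mathfrak a^c\subseteq\mathfrak b+\mathfrak a^n$ for all $n$. Fix $m$. Replacing $(\mathfrak b,c)$ by $(\mathfrak b^m,cm)$, we may assume $\mathfrak b\subseteq\mathfrak a^m$.

Let $K$ be the Koszul complex on a finite generating set of $\mathfrak b$. Put $K_n=K\otimes A_n$ and $B=A_c$. Each $H_i(K_n)$ is killed by $\mathfrak b+\mathfrak a^n$, so it is a $B$-module.

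*Step 1: each tower $\{H_i(K_n)\}_n$ is essentially constant.* We have $B\otimes^LK_n\cong A_n\otimes^L(K\otimes B)$. By Lemma 4.1, its homology towers are essentially constant.

Argue by induction on $i\geq 0$. Let $D_n$ be the canonical truncation of $K_n$ that retains the $H_j$ with $j<i$. By induction, all towers $\operatorname{Tor}_p^A(B,H_j(K_n))$ with $j<i$ are essentially constant. The finitely many truncation triangles of $D_n$ then show that the homology towers of $B\otimes^LD_n$ are essentially constant.

The fibre of $K_n\to D_n$ has no homology below degree $i$. So there is an exact sequence
$$H_{i+1}(B\otimes^LK_n)\to H_{i+1}(B\otimes^LD_n)\to B\otimes H_i(K_n)\to H_i(B\otimes^LK_n)\to H_i(B\otimes^LD_n).$$
Its middle term is $H_i(K_n)$, which completes the induction.

*Step 2: the tower $\{K\otimes I_n\}$ is pro-zero in $D(R)$.* We have $K\otimes R=\varprojlim K_n$, with surjective transition maps. By Step 1 and the Milnor sequence, $H_i(K\otimes R)\to\{H_i(K_n)\}$ is a pro-isomorphism for each $i$. The exact sequences
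$$0\to K\otimes I_n\to K\otimes R\to K_n\to0$$
show that each $\{H_i(K\otimes I_n)\}$ is pro-zero. Now apply Lemma 2.1.

*Step 3: (C).* Consider
$$A_1\otimes K\to A_1\otimes^L(K\otimes R)\to\{A_1\otimes^LK_n\}_n.$$
On homology, the second map is a pro-isomorphism by Step 2, and the composite is one by Lemma 4.1. So the first map is an isomorphism, and
$$(A_1\otimes K)\otimes^L\operatorname{cone}(A\to R)=0.$$
The complex $A_1\otimes K$ has zero differential and has $A_1$ as a direct summand. This gives (C).

*Step 4: (P).* The map $I_n\to R\to K\otimes R$ factors through $K\otimes I_n\to K\otimes I_1$. By Step 2 it vanishes in $D(R)$ for large $n$. So $R\to K\otimes R$ factors through $A_n$. Composing with the augmentation $K\otimes R\to A_m$ gives the required factorization.

**(C) and (P) imply (F).** Factor $A_n\to A_1$ through a bounded complex $L$ of finitely generated projective $R$-modules. The morphism $L\to A_1$ is represented by a chain map, so it factors through $\operatorname{coker}(L^{-1}\to L^0)$. Thus $A_n\to A_1$ factors through a finitely presented $R$-module.

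By (C), $A_1=\varinjlim R/\mathfrak bR$, where $\mathfrak b$ runs over the finitely generated subideals of $\mathfrak a$. Hence for some $\mathfrak b$ there is an $R$-linear map $A_n\to R/\mathfrak bR$ sending $1$ to $1$. So $I_n\subseteq\mathfrak bR$. Reducing modulo $I_{n+1}$ gives $\mathfrak a^n\subseteq\mathfrak b+\mathfrak a^{n+1}$. This proves Theorem B(1).

**(S) implies (F) when $\mathfrak a$ is countably generated.** Write $\mathfrak a=\bigcup_{j\geq1}\mathfrak b_j$, an increasing union of finitely generated ideals. If (F) fails, choose
$$x_j\in\mathfrak a^j\setminus(\mathfrak b_j+\mathfrak a^{j+1}).$$
Let $F=\bigoplus_{j\geq1}A$. The sequence $(x_j)$ defines an element $x$ of the kernel of $\Lambda F\to F/\mathfrak aF$. By (3), this kernel is $\mathfrak a\Lambda F=\bigcup_j\mathfrak b_j\Lambda F$. So $x\in\mathfrak b_j\Lambda F$ for some $j$. Taking the $j$-th coordinate modulo $\mathfrak a^{j+1}$ contradicts the choice of $x_j$.

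Together with Theorem A(1) and A(2), this proves Theorem B(2) and completes the proof of Theorem A(3). ∎

## 7. Examples

**7.1. Weakly proregular ideals.** Let $\mathfrak a$ be generated by a weakly proregular sequence $a_1,\dots,a_r$. Condition (F) is trivial. Let $K_j$ be the Koszul complex on $a_1^j,\dots,a_r^j$. By weak proregularity and Lemma 2.1, the fibres of $K_j\to H^0(K_j)$ form a pro-zero tower. The maps $K_{j+1}\otimes A_1\to K_j\otimes A_1$ vanish in negative degrees. The ideals $(a_1^j,\dots,a_r^j)$ are cofinal with the powers of $\mathfrak a$, so (T) follows.

**7.2. Every ideal of a valuation ring satisfies (S).** All ideals are flat. Hence $\operatorname{Tor}_i^A(A_n,A_1)$ vanishes for $i\ge2$. For $i=1$ it is $\mathfrak a^n/\mathfrak a^{n+1}$, with zero transition maps. This gives (T). If $\mathfrak a=\mathfrak a^2$, then (F) holds with $\mathfrak b=0$. Otherwise any $b\in\mathfrak a\setminus\mathfrak a^2$ satisfies $\mathfrak a^2\subseteq(b)$.

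**7.3. Ideals from almost ring theory.** Let $A$ be commutative, and let $J$ be an ideal with $A/J\otimes^LA/J\cong A/J$, for example a flat idempotent ideal. Let $\mathfrak b$ be a finitely generated ideal whose image in $A/J$ is weakly proregular. Then $\mathfrak a=J+\mathfrak b$ satisfies (S).

Indeed, $J=J^2$, so $\mathfrak a^n=J+\mathfrak b^n$ and (F) holds. Tor groups of $A/J$-modules are the same over $A$ and over $A/J$, so (T) follows from 7.1.

This applies to the maximal ideal of $W(\mathcal O)$ for a perfect valuation ring $\mathcal O$ of characteristic $p$, in particular to $A_{\rm inf}$. Take $\mathfrak b=(p)$ and $J=\bigcup_{x}[x]W(\mathcal O)$, with $x$ in the maximal ideal of $\mathcal O$. Then $J$ is flat and idempotent, and $W(\mathcal O)/J$ has no $p$-torsion.

It also applies to $A=k[x_i^{1/p^\infty}:i\ge1]$, with $\mathfrak a=J$ the augmentation ideal. Here $L\Lambda=k\otimes^L-$ has infinite cohomological dimension, since $\operatorname{Tor}_r^A(k,A/(x_1,\dots,x_r))\ne0$ for every $r$.

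**7.4. Noncommutative examples.** If all $A_n$ are perfect right $A$-modules, then Theorem A(1) and A(2) show that (S) is equivalent to (T). This covers every ideal in a right noetherian ring of finite global dimension, and also the following cases, in which $\mathfrak a$ is the augmentation ideal.

* Let $A$ be a connected graded $k$-algebra generated in degree one, with $k$ perfect as a right module. Free algebras of finite rank are examples. For $i>0$, the space $\operatorname{Tor}_i^A(A_n,k)$ is finite-dimensional and lies in internal degrees $\ge n$. So (T) and (S) hold.
* Let $A=\mathbb F_pG$, where $G$ is a group of type FP over $\mathbb F_p$. The tower $\{A_n\}$ is pro-isomorphic to $\{\mathbb F_p[G/U]\}$, with $U$ normal of $p$-power index. By Shapiro's lemma and duality of finite vector spaces, (S) holds if and only if $\varinjlim_UH^i(U,\mathbb F_p)=0$ for all $i>0$.

**7.5. Countability cannot be dropped.** Let $V$ be a valuation ring whose maximal ideal $\mathfrak m$ is the union of a strictly increasing chain of nonzero principal ideals $(x_\xi)_{\xi<\omega_1}$. For instance, take the lexicographically ordered value group $\bigoplus_{\xi<\omega_1}\mathbb Z$. Then $\mathfrak m^2=\mathfrak m$. Put
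$$A=V+t\,\mathfrak m[t]=\bigcup_\xi V[x_\xi t],\qquad\mathfrak a=t\,\mathfrak m[t].$$
A finitely generated $\mathfrak b\subseteq\mathfrak a$ lies in some $x_\xi tA$. Comparing coefficients of $t^c$ shows that (F) fails.

Nevertheless (S) holds. Each pair $(V[x_\xi t],(x_\xi t))$ satisfies (S) by 7.1. A semi-free $A$-complex is the union of those $V[x_\xi t]$-spans of countable sets of basis elements that are subcomplexes. These spans are semi-free over their respective rings, and they form a system in which every countable family has an upper bound. Colimits of such systems commute with countable inverse limits, hence with completion. They also commute with derived tensor products. So condition (a) of Proposition 3.1 passes to $(A,\mathfrak a)$.

By Theorems A(2) and B(1), condition (P) fails here as well.

## 8. Proof of Theorem C

**The algebra.** The relations show that $u^i,\ vu^i,\ wu^i$ ($i\ge0$) span $A$. They are linearly independent: $A$ maps onto the trivial extension of $k[u]$ by the bimodule $vk[u]\oplus wk[u]$, where $uv=vu$ and $uw=0$. Thus the relations form a quadratic Gröbner basis, and $A$ is Koszul [Pr]. It is finitely generated as a right $k[u]$-module, hence right noetherian.

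For $i>0$, the space $\operatorname{Tor}_i^A(A_n,k)$ is finite-dimensional and lies in internal degrees $\ge n$. This gives (T). Resolve $k$ by finitely generated graded free right modules. Tensoring with $R$ replaces the direct sum over internal degrees by the product, which preserves exactness. This gives (C).

**Surviving Tor classes.** Put $B=k[[u]]=R/(v,w)$. Then $R=B\oplus vB\oplus wB$. For $n\ge1$ there is a decomposition of right $R$-modules
$$I^n=(u^nB\oplus vu^{n-1}B)\ \oplus\ wu^{n-1}B.$$
The last summand is isomorphic to $B$. The inclusion $I^n\subseteq I$ respects these decompositions, and on the last summands it is multiplication by $u^{n-1}$.

For $j\ge2$, let $X_j=B/u^jB$, viewed as a left $R$-module. We claim that
$$\operatorname{Tor}_j^R(R/I^j,X_j)\to\operatorname{Tor}_j^R(k,X_j)\quad\text{is nonzero.} \tag{5}$$
This is the map $\operatorname{Tor}_{j-1}^R(I^j,X_j)\to\operatorname{Tor}_{j-1}^R(I,X_j)$. So it suffices to show that the endomorphism $u^{j-1}$ of $B$ acts nontrivially on $\operatorname{Tor}_{j-1}^R(B,X_j)$.

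The commutative ring $\Sigma=B[v]/(v^2)$ is a retract of $R$, through $\Sigma\subset R\to R/wB=\Sigma$. Hence $\operatorname{Tor}_{j-1}^\Sigma(B,X_j)$ is a retract of $\operatorname{Tor}_{j-1}^R(B,X_j)$, compatibly with this endomorphism. The resolution $\cdots\xrightarrow{v}\Sigma\xrightarrow{v}\Sigma$ of $B$ gives $\operatorname{Tor}_{j-1}^\Sigma(B,X_j)=B/u^jB$, on which $u^{j-1}\neq0$. This proves (5).

**Failure of (S).** Let $X=\bigoplus_{j\ge2}X_j[-j]$. It is a complex of finite-dimensional complete $R$-modules with $H^0(X)=H^1(X)=0$. If $X$ were derived complete over $R$, then by (2) both $\varprojlim$ and $\varprojlim^1$ would vanish on the tower
$$H^0(R/I^n\otimes_R^LX)=\bigoplus_{j\ge2}\operatorname{Tor}_j^R(R/I^n,X_j).$$
This contradicts (5) and Lemma 2.2. So (S) fails for $(R,I)$, and by Proposition 3.2 it fails for $(A,\mathfrak a)$.

For the rest we use these standard facts about coalgebras; see [Po3]. Right $\mathcal C$-comodules are the right $R$-modules in which each element is killed by a power of $I$. The free contramodule on a vector space $U$ is $\operatorname{Hom}_k(\mathcal C,U)=\Lambda(R\otimes_kU)$. The forgetful functor from contramodules to $R$-modules is exact.

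**Contramodules.** Let $P$ be semi-free over $R$. Then $\Lambda P=\varprojlim P/I^nP$ is a complex of free contramodules. For every complex $N$ of contramodules, restriction gives $\operatorname{Hom}^{\mathcal C}(\Lambda P,N)=\operatorname{Hom}_R(P,N)$. So $\Lambda P$ is K-projective as a complex of contramodules, and the composite
$$\operatorname{Hom}_{D(\mathcal C\text{-Contra})}(\Lambda P,k[i])\to\operatorname{Hom}_{D(R)}(\Lambda P,k[i])\to\operatorname{Hom}_{D(R)}(P,k[i])$$
is bijective.

If the derived forgetful functor were full, the second map would be bijective for all $P$ and $i$. But $\operatorname{Hom}_{D(R)}(M,k[i])$ is the $k$-dual of $H^{-i}(k\otimes^L_RM)$. So condition (a) of Proposition 3.1 would hold for $(R,I)$, a contradiction.

**Comodules.** The dual space $X_j^*$ is a right comodule, and $\operatorname{Ext}^j_{R^{\rm op}}(-,X_j^*)=\operatorname{Tor}_j^R(-,X_j)^*$. By (5) there is a morphism $\xi_j:k\to X_j^*[j]$ in $D(R^{\rm op})$ whose composite with $R/I^j\to k$ is nonzero.

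The complex $Y=\bigoplus_{j\ge2}X_j^*[j]$ is also the product of its summands, since they lie in distinct degrees. The $\xi_j$ therefore define $\xi:k\to Y$ in $D(R^{\rm op})$. Its composite with $R/I^n\to k$ is nonzero for every $n$.

On the other hand, a morphism $k\to Y$ in $D(\text{Comod-}\mathcal C)$ is represented by a chain map $k\to Y'$, where $Y\to Y'$ is a quasi-isomorphism of complexes of comodules. Since $H^0(Y')=0$, the image of $1$ is a coboundary $dy$. We have $yI^n=0$ for some $n$. The map $1\mapsto y$ is then a null-homotopy of $R/I^n\to k\to Y'$. So $\xi$ does not come from the derived category of comodules. ∎
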